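\documentclass[12pt]{article}

\usepackage{amssymb, amsmath, fullpage}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{corollary}{Corollary}

\newenvironment{proof}{\noindent\textbf{Proof}\ }{\hfill$\Box$\medskip}

\begin{document}
\title{Combinatorial Representations of Graphs: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Cameron, Gadouleau and Riis that every graph has a combinatorial representation over every sufficiently large alphabet. Their argument rests on Wilson's existence theory for pairwise balanced designs. Ours assumes only the existence of finite fields, and shows that $(n!)^6$ symbols or more suffice for a graph on $n$ vertices. We assemble an orthogonal array from small pieces in a classical way, and spoil one piece for each non-edge. We also give an explicit form of their matrix representation of an arbitrary family of $r$-sets.
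\end{abstract}

\section{Definitions and examples} \label{sec:definitions}

The following notion is due to Cameron, Gadouleau and Riis~\cite{CGR}.

\begin{definition}
Let $\mathcal{B}$ be a family of $r$-subsets of $E=\{1,\ldots,n\}$. Functions $f_1,\ldots,f_n:A^r\to A$ form a \emph{combinatorial representation} of $(E,\mathcal{B})$ over the alphabet $A$ if the $r$-sets $b$ for which $f_b=(f_i)_{i\in b}$ permutes $A^r$ are exactly the members of $\mathcal{B}$.
\end{definition}

Our main subject is Theorem~3 of~\cite{CGR}: when $r=2$, so that $(E,\mathcal{B})$ is a graph, every large enough finite alphabet carries a representation. It is proved in Section~\ref{sec:graphs}, which is independent of Section~\ref{sec:matrices}.

For graphs, we work with the table of values of the functions.

\begin{definition}
An \emph{array} over a finite alphabet $A$ is a table with $|A|^2$ rows and entries in $A$. Two columns are \emph{orthogonal} if every ordered pair of symbols occurs in them (and hence occurs exactly once). The array is \emph{orthogonal} if any two of its columns are.
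\end{definition}

Index the rows by $A^2$ in any way, so that each column becomes a function $A^2\to A$. A representation of a graph is then an array with one column for each vertex, in which two columns are orthogonal if and only if the vertices are adjacent.

\begin{example} \label{ex:complete}
An orthogonal array with $n$ columns represents $K_n$; it is the same thing as a set of $n-2$ mutually orthogonal Latin squares. It stays orthogonal if we delete a column or permute the symbols within a column.
\end{example}

\begin{example} \label{ex:copy}
In an orthogonal array over at least two symbols, overwrite column $j$ with column $i$. These two columns are now equal, so they are not orthogonal. Any other pair consists of two different columns of the old array, so it is still orthogonal. This is how $K_n$ minus an edge is represented in~\cite{CGR}.
\end{example}

\paragraph{Remark 1.} In the language of Latin squares, the theorem on graphs goes back to Lindner, Mendelsohn, Mendelsohn and Wolk~\cite{LMMW}: every graph is the orthogonality graph of a set of Latin squares of order $q$, for all but finitely many $q$. Erd\H{o}s and Evans~\cite{EE} gave a simpler proof that some order $q$ works. The difficulty lies in reaching all large orders. For complete graphs, this is already the theorem of Chowla, Erd\H{o}s and Straus~\cite{CES} that the number of mutually orthogonal Latin squares tends to infinity with the order. We assume none of these results.

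\section{Every family has a matrix representation} \label{sec:matrices}

In this section, we dispose of the other existence theorem of~\cite{CGR}, their Theorem~2. Like those authors, we take a direct sum in which each summand excludes at most one $r$-set. We make the summands explicit by a subset-sum criterion familiar from coding theory, see Roth and Lempel~\cite{RL}.

\begin{theorem} \label{th:all}
Every family $(E,\mathcal{B})$ of $r$-sets is represented by linear maps $A^r\to A$, for some nonzero finite vector space $A$.
\end{theorem}

\begin{proof}
Let $F$ be a field of prime order greater than $2^{n+1}$. The sums $\sigma(b)=\sum_{i\in b}2^i$, for $r$-sets $b\subseteq E$, are distinct and nonzero in $F$. For $s\in F$, let $V_s$ be the $r$-dimensional space of polynomials $c_rz^r+\cdots+c_0$ over $F$ with $c_{r-1}=-sc_r$. A polynomial of degree at most $r$ which vanishes at $2^i$ for all $i\in b$ is a scalar multiple of
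\[
    \prod_{i\in b}(z-2^i)=z^r-\sigma(b)z^{r-1}+\cdots.
\]
So evaluation at these $r$ points is a bijection $V_s\to F^r$ if and only if $s\ne\sigma(b)$.

Put $\Sigma=F\setminus\sigma(\mathcal{B})$ and $A=F^\Sigma$. Identify $A^r$ linearly with $\bigoplus_{s\in\Sigma}V_s$, and let $f_i$ send $(P_s)_{s\in\Sigma}$ to $(P_s(2^i))_{s\in\Sigma}$. Then $f_b$ is bijective if and only if $\sigma(b)\notin\Sigma$, that is, $b\in\mathcal{B}$.
\end{proof}

\section{Graphs over large alphabets} \label{sec:graphs}

We now prove the main theorem, with an explicit bound. A graph with one vertex imposes no condition, so we fix $n\ge2$.

\begin{theorem} \label{th:graph}
Every graph on $n$ vertices has a combinatorial representation over every finite alphabet of size $q\ge(n!)^6$.
\end{theorem}

Call a positive integer $k$ \emph{good} if there is an orthogonal array with $n+1$ columns over $k$ symbols. We need two propositions. The first, due to MacNeish~\cite{Mac}, supplies good numbers.

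\begin{proposition} \label{prop:fields}
Any product of prime powers, each greater than $n$, is good.
\end{proposition}

\begin{proof}
The empty product $1$ is clearly good. Otherwise, let $R$ be the product of finite fields of the given orders. Choose $\lambda_0,\ldots,\lambda_n\in R$ which are distinct in every coordinate, so that their differences are invertible. Then the rows $(x+\lambda_0y,\ldots,x+\lambda_ny)$, for $x,y\in R$, form an orthogonal array.
\end{proof}

The second is Wilson's elementary $mt+u$ construction of orthogonal Latin squares~\cite{Wil74}, with one step added. That construction uses $t^2$ small arrays which can be chosen independently, and two columns of the result fail to be orthogonal as soon as they fail in one small array. We can therefore delete each unwanted edge in a small array of its own.

\begin{proposition} \label{prop:construction}
Suppose that $m$, $m+1$, $t$ and $u$ are good, with $m\ge2$, $t\ge n$ and $u\le t$. Then every graph on $n$ vertices has a representation over $mt+u$ symbols.
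\end{proposition}

\begin{proof}
Take sets $S$, $T$ and $U\subseteq T$ of sizes $m$, $t$ and $u$, and a symbol $\infty\notin S$. Let $C$ be an orthogonal array over $T$ with columns $0,1,\ldots,n$. For each row $a=(a_0,\ldots,a_n)$ of $C$, take an orthogonal array $D_a$ with columns $1,\ldots,n$, over $S$ if $a_0\notin U$ and over $S\cup\{\infty\}$ if $a_0\in U$. In the latter case, permute the symbols within the columns so that one row is $(\infty,\ldots,\infty)$, and mark that row.

Here is the added step. As $C$ has $t^2\ge n^2$ rows, we can assign a different row to each non-edge. \emph{If $a$ is assigned to the non-edge $\{i,j\}$, with $i<j$, overwrite column $j$ of $D_a$ with column $i$.} The marked rows are unchanged. By Example~\ref{ex:copy}, the two columns of any edge remain orthogonal in every $D_a$.

Our alphabet is the disjoint union $A=(T\times S)\sqcup U$. Delete the marked rows, and rename the symbols in column $i$ of $D_a$, for all $i$ and $a$, by
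\[
    s\mapsto(a_i,s)\quad(s\in S),\qquad \infty\mapsto a_0.
\]
Stack the resulting tables, together with an orthogonal array over $U$ with $n$ columns. Exactly $tu$ rows of $C$ have $a_0\in U$, so the number of rows in the stack is
\[
    (t^2-tu)m^2+tu(m^2+2m)+u^2=(mt+u)^2.
\]
Thus we have an array over $A$.

Let $\{i,j\}$ be an edge. Then every pair of symbols occurs in columns $i$ and $j$.
\begin{itemize}
\item For $((x,s),(y,s'))$, take the row $a$ of $C$ with $(a_i,a_j)=(x,y)$, and then the row of $D_a$ with entries $(s,s')$ in these columns. That row is not marked.
\item For $((x,s),z)$ with $z\in U$, take the row $a$ with $(a_i,a_0)=(x,z)$, and then the row of $D_a$ with entries $(s,\infty)$, which again is not marked. The pair $(z,(x,s))$ is symmetric.
\item Pairs of symbols of $U$ occur in the array over $U$.
\end{itemize}

Now let $\{i,j\}$ be a non-edge, let $a$ be its assigned row, and take $s\ne s'$ in $S$. No other row of $C$ agrees with $a$ in both columns $i$ and $j$. Hence, in these columns, the pair $((a_i,s),(a_j,s'))$ could only come from $D_a$. But columns $i$ and $j$ of $D_a$ were made equal, so this pair does not occur.
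\end{proof}

It remains to write $q$ as $mt+u$. We do so by congruences, as in the usual elementary proof of the Chowla--Erd\H{o}s--Straus theorem, compare~\cite[Chapter 22]{vLW}.

\paragraph{Proof of Theorem \ref{th:graph}} Put $M=(n!)^2$ and $m=M-1$, and let $q\ge M^3$. Let $d$ be the largest divisor of $M$ coprime to $q$. The interval $[q/M,\,q/m)$ has length $q/(Mm)>M$, so it contains an integer $t\equiv d\pmod M$. Put $u=q-mt$. Then
\[
    0<u\le t,\qquad t\ge M^2\ge n,\qquad u\equiv q+t\pmod M.
\]

Let $p\le n$ be a prime, and let $p^e$ be the highest power of $p$ dividing $M$. Then $p^e>n$, because the largest power of $p$ not exceeding $n$ divides $n!$ and has square greater than $n$. By the choice of $d$, if $p\mid q$ then $p\nmid t$, while if $p\nmid q$ then $p^e\mid t$. In either case $p$ divides exactly one of $q$ and $t$, so $p\nmid u$. Also $p\nmid m$ and $p^e\mid m+1$.

Thus, for every prime $p\le n$, each of $m$, $m+1$, $t$, $u$ is either coprime to $p$ or divisible by $p^e$. All four are therefore good by Proposition~\ref{prop:fields}, and Proposition~\ref{prop:construction} gives a representation over $mt+u=q$ symbols. \hfill$\Box$

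\begin{example}
Much smaller alphabets often work. Taking $m=t=7$ and $u=1$ shows that every graph on six vertices is representable over $50$ symbols.
\end{example}

\paragraph{Remark 2.} The proof in~\cite{CGR} introduces idempotent representations, takes a product over the non-edges, and shows that the set of possible alphabet sizes is PBD-closed. It then computes two greatest common divisors, using primes in an arithmetic progression, and appeals to Wilson's theorem on PBD-closed sets~\cite{Wil72}, which carries most of the difficulty. None of these steps is needed above. Any proof must cover complete graphs, and here an arbitrary graph costs only the overwriting step and the last paragraph of the proof of Proposition~\ref{prop:construction} beyond that case.

\paragraph{Remark 3.} The representations built in~\cite{CGR} are idempotent, that is, $f_i(x,x)=x$. This property is easily recovered. Represent the graph with one more vertex, adjacent to all others. The $q$ rows having a fixed symbol in the new column contain each symbol once in every other column. Delete the new column, permute the symbols within the others to make these rows constant, and give the index $(x,x)$ to the one which now reads $(x,\ldots,x)$. Similarly, if we add two vertices adjacent to all others and index the rows by their columns, the remaining columns become Latin squares, as in~\cite{LMMW}.

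\medskip

The same construction bounds the threshold for any graph in terms of that for $K_{n+1}$.

\begin{corollary} \label{cor:threshold}
Suppose that $k\ge n$ and that $K_{n+1}$ is representable over all finite alphabets of size at least $k$. Then every graph on $n$ vertices is representable over all finite alphabets of size $q\ge2k(k+1)$.
\end{corollary}

\begin{proof}
Choose $u\equiv q\pmod k$ with $k\le u<2k$, and apply Proposition~\ref{prop:construction} with $m=k$ and $t=(q-u)/k>2k$.
\end{proof}

\section{Conclusion} \label{sec:conclusion}

We end with two questions, which refine those asked in~\cite{CGR}.
\begin{itemize}
\item How large can an alphabet be if some graph on $n$ vertices is not representable over it? Beth~\cite{Beth} proved by a sieve that there are at least $k^{1/14.8}$ mutually orthogonal Latin squares of every sufficiently large order $k$. With this input, Corollary~\ref{cor:threshold} improves our elementary bound $(n!)^6$ to $O(n^{30})$. What is the right exponent?
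\item Is there an equally elementary construction over all large alphabets when $r>2$? For the family of all $r$-sets, existence follows from a deep decomposition theorem of Keevash~\cite[Theorem 1.7]{Kee}.
\end{itemize}

\end{document}
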